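\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\ao{\mathfrak{a}_0}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of the Optimal Rate of Condensation \\ in the Gross-Pitaevskii Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boccato, Brennecke, Cenatiempo and Schlein proved that, in the Gross-Pitaevskii regime, $N$ bosons on the unit torus have ground state energy $4\pi \ao N + O(1)$, and that low-energy states have a bounded number of particles outside the condensate. We give a short, self-contained proof of this theorem, for potentials of any size and without spherical symmetry. The lower bound comes from a positive supersolution for one particle moving among the others, which we construct by minimizing an electrostatic energy over a simplex. The proof needs no second quantization, unitary renormalization or localization, and no prior knowledge of condensation.
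\end{abstract}

\section{Introduction}

Let $\Lambda = \bR^3/\bZ^3$ be the unit torus. In the Gross-Pitaevskii regime, a gas of $N$ bosons on $\Lambda$ is described by the operator
\begin{equation}\label{eq:HN}
H_N = \sum_{j=1}^N -\Delta_{x_j} + \sum_{i<j}^N N^2 V(N(x_i-x_j))
\end{equation}
on the space $L^2_s(\Lambda^N)$ of permutation symmetric wave functions. The potential $V \in L^3(\bR^3)$ is non-negative and compactly supported. It is understood to be even, as it must be for $H_N$ to act on $L^2_s(\Lambda^N)$, but it need not be radial. Its scattering length $\ao$ is defined by
\begin{equation}\label{eq:scat}
\Big[ -\Delta + \frac12 V \Big] f = 0, \qquad \lim_{|x| \to \infty} f(x) = 1, \qquad 8\pi \ao = \int_{\bR^3} V f \, dx .
\end{equation}
We denote the ground state energy of \eqref{eq:HN} by $E_N$. With the constant function $\ph_0 = 1$ on $\Lambda$, we set
\[ Q = 1 - |\ph_0\rangle\langle \ph_0|, \qquad \cN_+ = \sum_{j=1}^N Q_{x_j} . \]
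The operator $\cN_+$ counts the particles outside the condensate.

By the work of Dyson \cite{D}, Lieb-Yngvason \cite{LY} and Lieb-Seiringer-Yngvason \cite{LSY}, we have $E_N = 4\pi \ao N + o(N)$. Lieb-Seiringer showed in \cite{LS,LS2} that states with energy $4\pi\ao N + o(N)$ satisfy
\begin{equation}\label{eq:qual}
\langle \psi_N, \cN_+ \psi_N \rangle = o(N) ,
\end{equation}
and Nam-Rougerie-Seiringer gave another proof in \cite{NRS}. Boccato-Brennecke-Cenatiempo-Schlein replaced both errors $o(N)$ by optimal bounds, first for small potentials in \cite{BBCS1} and then in general in \cite{BBCS2}. The purpose of this paper is to give a simpler proof of their result, \cite[Theorem 1.1]{BBCS2}.

\begin{theorem}\label{thm:main}
Suppose that $V \in L^3(\bR^3)$ is non-negative and compactly supported. There is a constant $C>0$, depending only on $V$, such that
\begin{equation}\label{eq:energy}
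|E_N - 4\pi \ao N| \leq C
\end{equation}
for all $N$. Moreover, if $K > 0$ and if $\psi_N \in L^2_s(\Lambda^N)$ is normalized, with
\[ \langle \psi_N, H_N \psi_N \rangle \leq 4\pi \ao N + K , \]
then its one-particle density matrix $\gamma_N = \tr_{2,\dots,N} |\psi_N\rangle\langle\psi_N|$ satisfies
\begin{equation}\label{eq:BEC}
1 - \langle \ph_0, \gamma_N \ph_0 \rangle \leq \frac{C(K+1)}{N} .
\end{equation}
\end{theorem}

{\it Remark:} The left side of \eqref{eq:BEC} equals $\langle \psi_N, \cN_+ \psi_N\rangle / N$. The theorem therefore follows from the two bounds
\begin{equation}\label{eq:two}
H_N \geq 4\pi \ao N + c\, \cN_+ - C, \qquad E_N \leq 4\pi \ao N + C ,
\end{equation}
with $c>0$. We prove both, using only textbook facts about the Laplacian.

\medskip

The proof in \cite{BBCS2} conjugates $H_N$ with the exponentials of a quadratic and of a cubic expression in creation and annihilation operators. It then localizes in $\cN_+$ and uses \eqref{eq:qual} on the sectors with many excitations. Hainzl-Schlein-Triay shortened this scheme considerably in \cite{HST}, and Reichmann-Triay extended it in \cite{RT} to a class of non-radial integrable potentials. A second route to the first bound in \eqref{eq:two} is due to Fournais \cite{F}, building on \cite{BFS}. It combines a sliding localization of the kinetic and potential energies with a Bogoliubov estimate in small boxes. It applies to radial integrable potentials, and also beyond the Gross-Pitaevskii scale. For other localization methods, see \cite{CLN,Ju}. The short proofs of Nam-Napi\'orkowski-Ricaud-Triay \cite{NNRT} and of Hainzl \cite{H} require a small interaction. The short proof of Brennecke-Brooks-Caraci-Oldenburg \cite{BBCO} has no such restriction, but its conclusion is \eqref{eq:qual} for the ground state.

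\medskip

Our argument takes place in position space. Following \cite{D,LY}, we write $H_N$ as a sum of one-particle operators $h_Y$, each describing one particle among fixed scatterers at the positions $Y$ of the others. The idea, stated heuristically, is the following. If $F_Y>0$ solves $h_Y F_Y = 4\pi \ao$, then $h_Y \geq 4\pi \ao / F_Y$. In this equation each scatterer absorbs a fraction of the constant source, which we call its charge; the charges add up to one. A new scatterer placed at $x$ acquires a charge close to $F_Y(x)/N$. Thus, if $q_1, \dots, q_N$ are the charges of the full configuration $x_1, \dots, x_N$ and $Y_i = \{x_j : j \neq i\}$, we expect that
\[ \sum_{i=1}^N \frac{1}{F_{Y_i}(x_i)} \simeq \sum_{i=1}^N \frac{1}{N q_i} \geq \sum_{i=1}^N (2 - N q_i) = N . \]
This gives the energy $4\pi\ao N$ for every configuration, whatever the size of $\ao$. Condensation comes from the two non-negative terms that were dropped. The first measures how far the wave function is from a multiple of $F_Y$, and the second how far $F_Y$ is from $1$. To make this rigorous, we define the charges by a finite-dimensional minimization problem and construct a supersolution instead of a solution.

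Several ingredients are known. The bound $h \geq (hF)/F$ is the classical ground state substitution. When $hF$ is constant, $F$ is the landscape function of Filoche-Mayboroda \cite{FM}, whose reciprocal serves as an effective potential in \cite{ADFJM}. Replacing small scatterers by self-consistent point charges goes back to Foldy \cite{Fo}; see also \cite{FOT}. Comparing a system with the one obtained by deleting a particle is the idea of the cavity method in statistical mechanics. A Poincar\'e inequality in one particle variable is already the source of condensation in \cite{LS}. For the upper bound we use a Jastrow state \cite{J} and the Jackson-Feenberg form \cite{JF} of its energy; see \cite{BCOPS} for other upper bounds based on such states. What is new, to the best of our knowledge, is the variational problem of Section \ref{sec:charges} and its use to bound $H_N$ from below.

\medskip

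Section \ref{sec:one} introduces the operators $h_Y$. In Section \ref{sec:charges} we define the charges and an effective potential, bound the sum of the effective potentials (Prop.~\ref{prop:sum}) and state a lower bound for $h_Y$ (Prop.~\ref{prop:hY}). Theorem \ref{thm:main} is deduced in Section \ref{sec:main}. Section \ref{sec:hY} contains the proof of Prop.~\ref{prop:hY}, and Section \ref{sec:trial} that of the upper bound. Standard estimates for the scattering equation are proved in Appendix \ref{app:scat}.

\section{The One-Particle Hamiltonian}\label{sec:one}

If $V=0$, then \eqref{eq:two} follows from $-\Delta \geq 4\pi^2 Q$. We assume from now on that $V \neq 0$, and we fix $R>0$ such that $V(x) = 0$ for $|x| > R$. Constants depend only on $V$, and $N$ is assumed to be large, depending only on $V$. We represent points of $\Lambda$ in $[-1/2,1/2]^3$, so that $|x|$ is the distance to the origin on the torus. We set
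\[ \lambda = 4\pi \ao, \qquad v(x) = \frac12 N^2 V(Nx), \qquad f_N(x) = f(Nx) . \]
By \eqref{eq:scat}, $\int_\Lambda v f_N = \lambda/N$. For a finite set $Y \subset \Lambda$, we consider the operator
\[ h_Y = -\Delta + \sum_{y \in Y} v(\cdot - y) \]
on $L^2(\Lambda)$. Configurations with coinciding points form a null set. Since $V$ is even, we therefore have, as quadratic forms,
\begin{equation}\label{eq:split}
H_N = \sum_{i=1}^N (h_{Y_i})_{x_i}, \qquad Y_i = \{ x_j : j \neq i \} .
\end{equation}

Let $G$ be the Green function of the torus, $-\Delta G = \delta_0 - 1$, with the additive constant chosen so that $G \geq 0$. The field of a single scatterer is
\[ g = N \, G * (v f_N) . \]
It satisfies
\begin{equation}\label{eq:g}
-\Delta g = N v f_N - \lambda .
\end{equation}
We will use the following properties of $f$ and $g$, which are proved in Appendix \ref{app:scat}.

\begin{lemma}\label{lm:scat}
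There are constants $\kappa \in (0,1/4]$ and $b, C > 0$ such that the following hold.
\begin{enumerate}
\item[i)] The function $f \in W^{2,3}_{\rm loc}(\bR^3)$ is even and continuous, and $4\kappa \leq f \leq 1$. In particular, $\lambda > 0$. Moreover, $1 - f(x) \leq C/|x|$ for all $x \neq 0$, and $|\nabla f(x)| \leq C/|x|^2$ for $|x| \geq 2R$.
\item[ii)] The function $g \in W^{2,3}(\Lambda)$ is even, continuous and non-negative, and
\begin{equation}\label{eq:g-near}
g(x) \leq N (1 - f_N(x)) + b \qquad \text{for } |x| \leq 5R/N .
\end{equation}
\item[iii)] For all $x \in \Lambda \setminus \{0\}$ and $|z| \leq R/N$,
\begin{equation}\label{eq:g-osc}
g(x+z) \leq g(x) + \omega(x), \qquad \text{where } \ \omega(x) = \frac{b}{N|x|^2} .
\end{equation}
\end{enumerate}
\end{lemma}

\section{Equilibrium Charges}\label{sec:charges}

With $b$ and $\omega$ from Lemma \ref{lm:scat}, we set $m = N+b$ and define a symmetric, non-negative kernel on $\Lambda \times \Lambda$ by
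\[ M(x,x) = m, \qquad M(x,y) = g(x-y) + \omega(x-y) \quad \text{for } x \neq y . \]
Let $X \subset \Lambda$ be finite and non-empty. A \emph{charge distribution} on $X$ is a family $q = (q_x)_{x \in X}$ with $q_x \geq 0$ and $\sum_x q_x = 1$. We put $q_x = 0$ for $x \notin X$. Let
\begin{equation}\label{eq:I}
D(q) = \sum_{x,y} M(x,y) q_x q_y, \qquad I(X) = \min_q \Big[ D(q) + \frac{m}{9N^2} \, |\supp q| \Big] ,
\end{equation}
where the minimum runs over all charge distributions on $X$, and $|\supp q|$ is the number of non-zero charges. The second term will prevent non-zero charges from being too small.

The minimum exists, because the functional is lower semicontinuous on a compact simplex. We call any minimizer an \emph{equilibrium} on $X$; uniqueness is not needed. The number $I(X)$ cannot increase when a point is added to $X$. It depends continuously on the points of $X$ as long as they stay distinct, since $D(q)$ does so uniformly in $q$. For a finite non-empty set $Y$ and $x \notin Y$, we can therefore define $t_Y(x) \in (0,3]$ by
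\begin{equation}\label{eq:t}
\frac{1}{t_Y(x)^2} = \frac19 + \frac{N^2}{m} \big[ I(Y) - I(Y \cup \{x\}) \big] ,
\end{equation}
and $t_Y(x)$ is continuous in $x$ and in the points of $Y$. It links the quantities $1/F_{Y_i}(x_i)$ and $1/(Nq_i)$ of the introduction. The link is obtained by varying one charge at a time.

\begin{lemma}\label{lm:charges}
Let $q$ be an equilibrium on a set $X$ with at least two points, and let
\[ u(x) = D(q) - \sum_{y \in X} M(x,y) q_y \qquad \text{for } x \in \Lambda . \]
\begin{enumerate}
\item[i)] If $q_x > 0$, then $u(x) = 0$.
\item[ii)] Let $x \in X$ and $t = t_{X \setminus \{x\}}(x)$. If $q_x = 0$, then $t = 3$. If $q_x > 0$, then
\begin{equation}\label{eq:remove}
N q_x \geq \frac{1}{t + 1/N} \geq \frac14 .
\end{equation}
\item[iii)] If $x \notin X$, then
\begin{equation}\label{eq:add}
N \, t_X(x) \, u(x) \leq m + \max \{ u(x), 0 \} .
\end{equation}
\end{enumerate}
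\end{lemma}

\begin{proof}
Let $e_x$ be the unit charge at $x$. For $s \geq -q_x$ with $s > -1$, the vector $q^s = (q + s e_x)/(1+s)$ is a charge distribution on $X \cup \{x\}$. Since $D(q) \geq 0$, we have
\begin{equation}\label{eq:vary}
D(q^s) = \frac{D(q) + 2s \, (D(q) - u(x)) + m s^2}{(1+s)^2} \leq D(q) + \frac{m s^2 - 2 s\, u(x)}{(1+s)^2} .
\end{equation}

i) If $q_x > 0$ and $|s|$ is small, then $q^s$ has the same support as $q$, and so $D(q^s) \geq D(q)$. Since $s$ can have either sign, \eqref{eq:vary} forces $u(x) = 0$.

ii) If $q_x = 0$, then $q$ is admissible for $X \setminus \{x\}$. Hence $I(X \setminus \{x\}) = I(X)$ and $t=3$. If $q_x = 1$, \eqref{eq:remove} is obvious. If $0 < q_x < 1$, we take $s = -q_x$, which removes $x$ from the support. By \eqref{eq:vary} and part i),
\[ I(X \setminus \{x\}) \leq I(X) + m \Big( \frac{q_x}{1-q_x} \Big)^2 - \frac{m}{9N^2} . \]
By \eqref{eq:t}, this means that $1/t \leq N q_x/(1-q_x)$, which is the first inequality in \eqref{eq:remove}. The second follows from $t \leq 3$.

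iii) We may assume that $u(x) > 0$. We take $s = u(x)/m$, which adds $x$ to the support. By \eqref{eq:vary},
\[ I(X \cup \{x\}) \leq I(X) - m \Big( \frac{u(x)}{m + u(x)} \Big)^2 + \frac{m}{9N^2} . \]
By \eqref{eq:t}, this means that $1/t_X(x) \geq N u(x)/(m+u(x))$.
\end{proof}

The effective potential for $h_Y$ will be $\lambda\, \theta(t_Y(x))$, where
\[ \theta(t) = t - \frac14 (t-1)^2 . \]
Its sum over all particles is bounded below by $\lambda N - C$, for every configuration.

\begin{prop}\label{prop:sum}
Let $x_1, \dots, x_N \in \Lambda$ be distinct, and let $Y_i = \{x_j : j \neq i\}$. Then
\[ \sum_{i=1}^N \theta \big( t_{Y_i}(x_i) \big) \geq N - \frac32 . \]
\end{prop}

\begin{proof}
Let $q$ be an equilibrium on $\{x_1, \dots, x_N\}$, and write $q_i = q_{x_i}$ and $t_i = t_{Y_i}(x_i)$. Since $\sum_i q_i = 1$, it is enough to show that
\[ \theta(t_i) + \frac{3}{2N} \geq 2 - N q_i . \]
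If $q_i = 0$, this holds because $t_i = 3$ and $\theta(3) = 2$. If $q_i > 0$, we note that, for $0 < s \leq 4$,
\[ \theta'(s) \leq \frac32, \qquad \theta(s) - \Big( 2 - \frac1s \Big) = (s-1)^2 \Big( \frac1s - \frac14 \Big) \geq 0 . \]
With \eqref{eq:remove}, we conclude that
\[ \theta(t_i) + \frac{3}{2N} \geq \theta \Big( t_i + \frac1N \Big) \geq 2 - \frac{1}{t_i + 1/N} \geq 2 - N q_i . \qedhere \]
\end{proof}

The next proposition compares $h_Y$ with the effective potential, while keeping a gap above the constant function. It is proved in Section \ref{sec:hY}.

\begin{prop}\label{prop:hY}
There are constants $c, C > 0$ such that, for $N$ large enough and for every set $Y \subset \Lambda$ of $N-1$ points,
\begin{equation}\label{eq:hY}
h_Y \geq \lambda\, \theta(t_Y) + c\, Q - \frac{C}{N} (1 - \Delta)
\end{equation}
as quadratic forms on $H^1(\Lambda)$.
\end{prop}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

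The first bound in \eqref{eq:two} follows by summing \eqref{eq:hY} over the particles.

\begin{prop}\label{prop:lower}
There are constants $c, C > 0$ such that, for $N$ large enough,
\begin{equation}\label{eq:lower}
H_N \geq 4\pi \ao N + c\, \cN_+ - C .
\end{equation}
\end{prop}

\begin{proof}
We apply Prop.~\ref{prop:hY} to each term in \eqref{eq:split}, with the other variables fixed, and then use Prop.~\ref{prop:sum}. Since $\sum_i -\Delta_{x_i} \leq H_N$, we obtain
\[ (1 + C/N) \, H_N \geq \lambda N + c\, \cN_+ - C . \]
Because $0 \leq \cN_+ \leq N$, division by $1 + C/N$ changes the right side by an operator that is bounded uniformly in $N$.
\end{proof}

The matching upper bound is proved in Section \ref{sec:trial}.

\begin{prop}\label{prop:upper}
There is a constant $C>0$ such that $E_N \leq 4\pi \ao N + C$ for $N$ large enough.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
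Since $0 \leq E_N < \infty$ and $\cN_+ \leq N$, Prop.~\ref{prop:lower} and Prop.~\ref{prop:upper} hold for all $N$ after increasing $C$. Together they give \eqref{eq:energy}. Taking the expectation of \eqref{eq:lower} in $\psi_N$, we find
\[ c N \big( 1 - \langle \ph_0, \gamma_N \ph_0 \rangle \big) = c \, \langle \psi_N, \cN_+ \psi_N \rangle \leq K + C , \]
which proves \eqref{eq:BEC}.
\end{proof}

\section{Analysis of $h_Y$}\label{sec:hY}

In this section we prove Prop.~\ref{prop:hY}. We fix a set $Y$ of $N-1$ points and an equilibrium $q$ on $Y$, and we define
\[ F(x) = D(q) - \sum_{y \in Y} q_y \, g(x-y), \qquad \omega_Y(x) = \sum_{y \in Y} q_y \, \omega(x-y) . \]
The choice of $q$ does not appear in \eqref{eq:hY}, so it need not be measurable in $Y$.

\begin{lemma}\label{lm:F}
The function $F \in W^{2,3}(\Lambda)$ satisfies, almost everywhere on $\Lambda$,
\begin{equation}\label{eq:F}
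h_Y F \geq \lambda, \qquad F \geq \kappa, \qquad t_Y \leq \frac1F + C \Big( \omega_Y + \frac1N \Big) .
\end{equation}
\end{lemma}

\begin{proof}
Let $y \in Y$ with $q_y > 0$, and let $|x-y| \leq R/N$. For $z \in Y \setminus \{y\}$, \eqref{eq:g-osc} gives $g(x-z) \leq M(y,z)$. Using Lemma \ref{lm:charges}, part i), and then \eqref{eq:g-near}, we obtain
\begin{equation}\label{eq:F-ball}
\begin{split}
F(x) &\geq D(q) - \sum_{z \neq y} M(y,z) q_z - q_y \, g(x-y) \\
&= q_y \big( m - g(x-y) \big) \geq N q_y f_N(x-y) .
\end{split}
\end{equation}
By \eqref{eq:remove} and since $f \geq 4\kappa$, it follows that $F \geq \kappa$ on the closed balls of radius $R/N$ around the charged points. Outside these balls, $F$ is smooth and $\Delta F = -\lambda < 0$ by \eqref{eq:g}, so $F$ cannot attain its minimum there. Hence $F \geq \kappa$ on all of $\Lambda$.

Next, \eqref{eq:g} and $\sum_y q_y = 1$ imply that
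\[ (h_Y F)(x) = \lambda + \sum_{y \in Y} v(x-y) \big[ F(x) - N q_y f_N(x-y) \big] . \]
Every term of the sum is non-negative, by \eqref{eq:F-ball} if $q_y > 0$, and because $F > 0$ if $q_y = 0$. Thus $h_Y F \geq \lambda$.

Finally, on $\Lambda \setminus Y$ the function $u$ of Lemma \ref{lm:charges} equals $F - \omega_Y$. In particular $\max\{u,0\} \leq F$, and \eqref{eq:add} gives $N t_Y (F - \omega_Y) \leq N + b + F$. Dividing by $NF$ and using $t_Y \leq 3$ and $F \geq \kappa$, we find
\[ t_Y \leq \frac1F + \frac{3\, \omega_Y}{\kappa} + \frac{b}{\kappa N} + \frac1N . \qedhere \]
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:hY}]
Both sides of \eqref{eq:hY} are continuous forms on $H^1(\Lambda)$, so it is enough to consider smooth $\psi$. Let $U = 1/F$, which takes values in $(0,1/\kappa]$. We integrate the identity
\[ |\nabla \psi|^2 = F^2 |\nabla (U\psi)|^2 + \nabla F \cdot \nabla ( U |\psi|^2 ) \]
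by parts. With Lemma \ref{lm:F} and $-\Delta \geq 4\pi^2 Q$, we obtain
\[ \langle \psi, h_Y \psi \rangle = \int_\Lambda F^2 |\nabla (U\psi)|^2 + \int_\Lambda (h_Y F) \, U |\psi|^2 \geq 4\pi^2 \kappa^2 \| Q (U\psi) \|^2 + \lambda \langle \psi, U \psi \rangle . \]
On the other hand,
\[ \| Q\psi \|^2 \leq 2 \| Q(U\psi) \|^2 + 2 \| (U-1) \psi \|^2 . \]
With $c = \min \{ 2\pi^2 \kappa^2, \lambda \kappa/4 \}$, it follows that
\begin{equation}\label{eq:Theta}
h_Y \geq c\, Q + \Theta(U), \qquad \text{where } \ \Theta(s) = \lambda s - 2c \, (s-1)^2 .
\end{equation}
By the choice of $c$, we have $\Theta \geq \lambda \theta$ and $0 \leq \Theta' \leq 2\lambda$ on the interval $[0,1/\kappa]$. This interval contains the values of both $U$ and $t_Y$. The last bound in \eqref{eq:F} therefore gives
\begin{equation}\label{eq:Theta2}
\Theta(U) \geq \Theta(t_Y) - 2\lambda \max \{ t_Y - U, 0 \} \geq \lambda\, \theta(t_Y) - C \Big( \omega_Y + \frac1N \Big) .
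\end{equation}
Hardy's inequality, applied after multiplication by a smooth cutoff around $y$, shows that $|\cdot - \, y|^{-2} \leq C (1-\Delta)$ on $L^2(\Lambda)$. Since $\sum_y q_y = 1$, we conclude that $\omega_Y \leq C N^{-1} (1 - \Delta)$. Together with \eqref{eq:Theta} and \eqref{eq:Theta2}, this proves \eqref{eq:hY}.
\end{proof}

\section{Analysis of the Trial State}\label{sec:trial}

It remains to prove Prop.~\ref{prop:upper}. Let $\chi : \bR^3 \to [0,1]$ be smooth and radial, with $\chi(x) = 1$ for $|x| \leq 1/2$ and $\chi(x) = 0$ for $|x| \geq 1$. For $0 < \ell < 1/2$, we define the even functions
\[ \phi(x) = 1 - \chi(x/\ell) \big( 1 - f_N(x) \big), \qquad \eta = -2 \log \phi \]
on $\Lambda$. By Lemma \ref{lm:scat}, we have $4\kappa \leq \phi \leq 1$ and
\[ 0 \leq 1 - \phi^2(x) \leq \eta(x) \leq C (1 - \phi(x)) \leq \frac{C \chi(x/\ell)}{N|x|} , \]
with constants independent of $\ell$. Thus $N \|\eta\|_1 \leq C \ell^2$, and we can fix $\ell$, independently of $N$, so that
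\begin{equation}\label{eq:eta}
\| \eta \|_1 \leq \frac{1}{4N}, \qquad \| \eta \|_2^2 \leq \frac{C}{N^2} .
\end{equation}
Our trial state is $\Psi = \prod_{i<j}^N \phi(x_i - x_j)$.

For $n \leq N$, let $\mu_n$ be the probability measure on $\Lambda^n$ with density proportional to $\prod_{i<j}^n \phi^2(x_i-x_j)$. It is translation invariant, so each $x_j$ is uniformly distributed. For $n \geq 2$, we write the joint density of $(x_1,x_2)$ as $(\phi^2 \rho_n)(x_1-x_2)$. Then $\rho_n \geq 0$ and
\begin{equation}\label{eq:rho-int}
\int_\Lambda \rho_n \geq \int_\Lambda \phi^2 \rho_n = 1 .
\end{equation}

\begin{lemma}\label{lm:rho}
There is a constant $C>0$ such that $\rho_n \leq 1 + C/N$ for all $2 \leq n \leq N$, if $N$ is large enough.
\end{lemma}

\begin{proof}
Let $\eps_n = \sup \rho_n - 1 \geq 0$ for $n \geq 2$, and put $\eps_0 = \eps_1 = 0$. We fix $2 \leq n \leq N$, and we denote by $\bE$ and $\Var$ the expectation and the variance when $(x_3, \dots, x_n)$ has the law $\mu_{n-2}$. Let
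\[ \Phi(x) = \exp \Big( - \sum_{j=3}^n \eta(x - x_j) \Big), \qquad k(x) = \bE \big[ \Phi(x) \Phi(0) \big] , \]
with $\Phi = 1$ if $n=2$. By translation invariance, $\bE[\Phi(x_1)\Phi(x_2)] = k(x_1-x_2)$, and therefore $\rho_n = k / \int \phi^2 k$. The Cauchy-Schwarz inequality gives $k \leq k(0)$, and also
\[ \int_\Lambda k = \bE \Big[ \Big( \int_\Lambda \Phi \Big)^2 \Big] \geq \big( \bE\, \Phi(0) \big)^2 = k(0) - \Var \Phi(0) . \]
By Jensen's inequality and \eqref{eq:eta}, $k(0) \geq e^{-2N \|\eta\|_1} \geq 1/2$. Using $1 - \phi^2 \leq \eta$, we obtain
\[ \frac{\eps_n}{1+\eps_n} = 1 - \frac{1}{k(0)} \int_\Lambda \phi^2 k \leq \| \eta \|_1 + 2 \Var \Phi(0) . \]
The map $s \mapsto e^{-s}$ is $1$-Lipschitz on $[0,\infty)$, so it does not increase variances. For $3 \leq i < j \leq n$, the joint density of $(x_i,x_j)$ under $\mu_{n-2}$ is at most $1 + \eps_{n-2}$. Since $\eta \geq 0$, the covariance of $\eta(x_i)$ and $\eta(x_j)$ is at most $\eps_{n-2} \|\eta\|_1^2$. Hence
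\[ \Var \Phi(0) \leq \Var \sum_{j=3}^n \eta(x_j) \leq N \| \eta \|_2^2 + N^2 \| \eta \|_1^2 \, \eps_{n-2} . \]
With \eqref{eq:eta}, we arrive at
\[ \frac{\eps_n}{1+\eps_n} \leq \frac{C_0}{N} + \frac{\eps_{n-2}}{8} , \]
where $C_0$ does not depend on $n$ or $N$. If $N \geq 4C_0$, induction on $n$ gives $\eps_n \leq 2C_0/N$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:upper}]
Let $r = (-\Delta + v) \phi$. By \eqref{eq:scat}, $r$ vanishes for $|x| < \ell/2$. For $|x| \geq \ell/2$ and $N$ large, $v$ vanishes and $f_N$ is harmonic, so only terms with derivatives of $\chi$ contribute to $r$. Lemma \ref{lm:scat}, part i), then gives $|r| \leq C/N$. Moreover, $\int r = \int v \phi = \int v f_N = \lambda/N$.

Since $\phi \in W^{2,3}(\Lambda)$ is bounded away from zero, we can integrate by parts on $\Lambda^N$ to obtain
\[ \int |\nabla \Psi|^2 = \frac12 \int \nabla \Psi^2 \cdot \nabla \log \Psi = - \sum_{i<j}^N \int \Psi^2 \, (\Delta \log \phi)(x_i - x_j) . \]
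The energy of $\Psi$ thus involves only the pair density:
\begin{equation}\label{eq:JF}
\frac{\langle \Psi, H_N \Psi \rangle}{\| \Psi \|^2} = \frac{N(N-1)}{2} \int_\Lambda W \rho_N, \qquad W = \phi^2 ( 2v - \Delta \log \phi ) = |\nabla \phi|^2 + v \phi^2 + \phi\, r .
\end{equation}
We have $W \geq -C_1/N$ for a constant $C_1 > 0$. Since $\| 1 - \phi \|_1 \leq \|\eta\|_1 \leq 1/(4N)$, we also have
\[ \int_\Lambda W = 2 \int_\Lambda \phi\, r = \frac{2\lambda}{N} - 2 \int_\Lambda (1-\phi)\, r \leq \frac{2\lambda}{N} + \frac{C}{N^2} . \]
We multiply the bound of Lemma \ref{lm:rho} by $W + C_1/N \geq 0$ and use \eqref{eq:rho-int}. This gives
\[ \int_\Lambda W \rho_N \leq \Big( 1 + \frac{C}{N} \Big) \int_\Lambda \Big( W + \frac{C_1}{N} \Big) - \frac{C_1}{N} \leq \frac{2\lambda}{N} + \frac{C}{N^2} . \]
By \eqref{eq:JF}, $E_N \leq \lambda N + C$.
\end{proof}

\appendix

\section{Properties of the scattering solution}\label{app:scat}

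\begin{proof}[Proof of Lemma \ref{lm:scat}]
i) The solution of \eqref{eq:scat} is $f = 1-w$, where $w$ is the unique minimizer of the strictly convex functional $\int [\, |\nabla w|^2 + \frac12 V (1-w)^2 ]$ on $\dot H^1(\bR^3)$. It is even by uniqueness. It satisfies $0 \leq w \leq 1$, because truncation to $[0,1]$ does not increase the functional. The Euler-Lagrange equation $-\Delta w = \frac12 V f$ gives
\begin{equation}\label{eq:w}
1 - f(x) = \frac{1}{8\pi} \int_{\bR^3} \frac{V(y) f(y)}{|x-y|} \, dy .
\end{equation}
Since $Vf \in L^3(\bR^3)$ is supported in $|y| \leq R$, the regularity and decay statements follow.

For the lower bound on $f$, let $P = (8\pi |\cdot|)^{-1} * V$. This function belongs to $W^{2,3}_{\rm loc}(\bR^3)$, is bounded and continuous, and tends to zero at infinity. We have
\[ \Delta e^{-P} = \Big( \frac12 V + |\nabla P|^2 \Big) e^{-P} \geq \frac12 V e^{-P} . \]
Hence $e^{-P} - f$ is subharmonic on the open set where it is positive. It vanishes on the boundary of this set and at infinity, so the set is empty by the maximum principle. We can therefore take $4\kappa = e^{-\|P\|_\infty}$.

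ii) The function $g$ is even and non-negative because $G$ and $v f_N$ are, and its regularity follows from \eqref{eq:g}. The Green function is smooth away from the origin, and $G - (4\pi|x|)^{-1}$ is smooth near the origin. Thus
\[ G(x) \leq \frac{1}{4\pi |x|} + C, \qquad |\nabla G(x)| \leq \frac{C}{|x|^2} . \]
If $|x| \leq 5R/N$ and $N$ is large, the periodic and Euclidean distances from $x$ to points of $\supp v$ agree. By scaling and \eqref{eq:w},
\[ g(x) \leq N \int \frac{v(y) f_N(y)}{4\pi |x-y|} \, dy + C \lambda = N (1 - f_N(x)) + C\lambda . \]

iii) If $|x| \leq 4R/N$, the last bound gives $g(x+z) \leq 2N \leq 32 R^2/(N|x|^2)$, while $g(x) \geq 0$. If $|x| > 4R/N$, the segment from $x$ to $x+z$ stays at distance at least $|x|/2$ from $\supp v$. On this segment $|\nabla g| \leq C/|x|^2$, and therefore $g(x+z) - g(x) \leq CR/(N|x|^2)$. Choosing $b$ large enough, we obtain both \eqref{eq:g-near} and \eqref{eq:g-osc}.
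\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFJM} D. N. Arnold, G. David, M. Filoche, D. Jerison, S. Mayboroda. Localization of eigenfunctions via an effective potential. \emph{Comm. Partial Differential Equations} {\bf 44} (2019), 1186--1216.

\bibitem{BCOPS} G. Basti, S. Cenatiempo, A. Olgiati, G. Pasqualetti, B. Schlein. Ground state energy of a Bose gas in the Gross-Pitaevskii regime. arXiv:2202.10270.

\bibitem{BBCS1} C. Boccato, C. Brennecke, S. Cenatiempo, B. Schlein. Complete Bose-Einstein condensation in the Gross-Pitaevskii regime. \emph{Commun. Math. Phys.} {\bf 359} (2018), 975--1026.

\bibitem{BBCS2} C. Boccato, C. Brennecke, S. Cenatiempo, B. Schlein. Optimal rate for Bose-Einstein condensation in the Gross-Pitaevskii regime. \emph{Commun. Math. Phys.} {\bf 376} (2020), 1311--1395.

\bibitem{BBCO} C. Brennecke, M. Brooks, C. Caraci, J. Oldenburg. A short proof of Bose-Einstein condensation in the Gross-Pitaevskii regime and beyond. arXiv:2401.00784.

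\bibitem{BFS} B. Brietzke, S. Fournais, J. P. Solovej. A simple 2nd order lower bound to the energy of dilute Bose gases. \emph{Commun. Math. Phys.} {\bf 376} (2020), 323--351.

\bibitem{CLN} J. J. Chong, H. Liang, P. T. Nam. Kinetic localization via Poincar\'e-type inequalities and applications to the condensation of Bose gases. arXiv:2510.20493.

\bibitem{D} F. J. Dyson. Ground-state energy of a hard-sphere gas. \emph{Phys. Rev.} {\bf 106} (1957), 20--26.

\bibitem{FOT} R. Figari, E. Orlandi, S. Teta. The Laplacian in regions with many small obstacles: fluctuations around the limit operator. \emph{J. Stat. Phys.} {\bf 41} (1985), 465--487.

\bibitem{FM} M. Filoche, S. Mayboroda. Universal mechanism for Anderson and weak localization. \emph{Proc. Natl. Acad. Sci. USA} {\bf 109} (2012), 14761--14766.

\bibitem{Fo} L. L. Foldy. The multiple scattering of waves. I. \emph{Phys. Rev.} {\bf 67} (1945), 107--119.

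\bibitem{F} S. Fournais. Length scales for BEC in the dilute Bose gas. arXiv:2011.00309.

\bibitem{H} C. Hainzl. Another proof of BEC in the GP-limit. arXiv:2011.09450.

\bibitem{HST} C. Hainzl, B. Schlein, A. Triay. Bogoliubov theory in the Gross-Pitaevskii limit: a simplified approach. \emph{Forum Math. Sigma} {\bf 10} (2022), e90.

\bibitem{JF} H. W. Jackson, E. Feenberg. Perturbation method for low states of a many-particle boson system. \emph{Ann. Phys.} {\bf 15} (1961), 266--295.

\bibitem{J} R. Jastrow. Many-body problem with strong forces. \emph{Phys. Rev.} {\bf 98} (1955), 1479--1484.

\bibitem{Ju} L. Junge. Propagation of condensation via Neumann localization in the dilute Bose gas. arXiv:2603.20776.

\bibitem{LS} E. H. Lieb, R. Seiringer. Proof of Bose-Einstein condensation for dilute trapped gases. \emph{Phys. Rev. Lett.} {\bf 88} (2002), 170409.

\bibitem{LS2} E. H. Lieb, R. Seiringer. Derivation of the Gross-Pitaevskii equation for rotating Bose gases. \emph{Commun. Math. Phys.} {\bf 264} (2006), 505--537.

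\bibitem{LSY} E. H. Lieb, R. Seiringer, J. Yngvason. Bosons in a trap: a rigorous derivation of the Gross-Pitaevskii energy functional. \emph{Phys. Rev. A} {\bf 61} (2000), 043602.

\bibitem{LY} E. H. Lieb, J. Yngvason. Ground state energy of the low density Bose gas. \emph{Phys. Rev. Lett.} {\bf 80} (1998), 2504--2507.

\bibitem{NNRT} P. T. Nam, M. Napi\'orkowski, J. Ricaud, A. Triay. Optimal rate of condensation for trapped bosons in the Gross-Pitaevskii regime. arXiv:2001.04364.

\bibitem{NRS} P. T. Nam, N. Rougerie, R. Seiringer. Ground states of large bosonic systems: the Gross-Pitaevskii limit revisited. \emph{Anal. PDE} {\bf 9} (2016), 459--485.

\bibitem{RT} L. Reichmann, A. Triay. On the spherical symmetry and finite-range assumptions of the interaction potential in the low energy study of dilute Bose gases. arXiv:2607.00859.

\end{thebibliography}

\end{document}
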